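\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Failure of the $H$-theorem for granular gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q20, 82C40, 76T25}


\begin{abstract}
We prove that the entropy relative to the homogeneous cooling state is
not monotone along solutions of the Boltzmann equation for inelastic
hard spheres, in any dimension $d\geq2$ and for any restitution
coefficient $0<e<1$. For the gas heated by white noise we reach the
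same conclusion when $e$ exceeds an explicit threshold, which is less
than $3/5$ in three dimensions. This disproves the conjectured
$H$-theorem for granular gases. In each case the relative entropy can
grow by an arbitrarily large factor in an arbitrarily short time.
\end{abstract}

\maketitle

\section{Introduction}

It is classical that if $f_t$ is the velocity distribution of a
spatially homogeneous gas of elastic spheres, and $g$ is the maxwellian
with the same mass, momentum and energy, then the relative entropy
\begin{equation}\label{e:H}
H(f_t|g):=\int_{\R^d}f_t\log\frac{f_t}{g}
\end{equation}
is nonincreasing in $t$. This is Boltzmann's $H$-theorem. Together with
Pinsker's inequality, it shows that a gas which starts close to $g$ in
relative entropy stays close to $g$ in $L^1$. The quantity \eqref{e:H}
is also nonincreasing when $f_t$ is the law of a Markov process and $g$
is an invariant density, whether or not the process is reversible.

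In a granular gas the collisions dissipate energy, and the role of the
maxwellian passes to a distribution for which no formula is known. For
an isolated gas this is a self-similar profile, the homogeneous cooling
state. For a heated gas it is a steady state. We refer to
\cite{Villani} for a survey, and for the difficulties caused by the lack
of an $H$-theorem. Marini Bettolo Marconi, Puglisi and Vulpiani
\cite{MPV} proposed that \eqref{e:H} remains monotone for dissipative
kinetic equations, provided that $g$ is taken to be the true asymptotic
state. Garc\'ia de Soria, Maynar, Mischler, Mouhot, Rey and Trizac
\cite{GMMMRT} put this forward for inelastic hard spheres, both heated
and unforced, and supported it by three independent numerical methods.
Meg\'ias and Santos \cite{MS} gave further numerical support in the
unforced case.

As far as we know, the conjecture has not previously been proved or
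disproved for any value of the restitution coefficient. An analogue for
a lattice model was established by Plata and Prados \cite{PP}. The
closest results for hard spheres are those of Mischler and Mouhot
\cite{MM2}, \cite{MM3}, who proved convergence to $g$ for nearly elastic
collisions by using Boltzmann's entropy away from $g$ and spectral
theory near $g$.

In this article we show that the conjecture is false, even for nearly
elastic collisions and for initial data very close to $g$.

\subsection{Main results}

Let $d\geq2$, $0<e<1$ and $\beta:=(1+e)/2$. Two spheres with velocities
$v,v_*$ which collide along $n\in\mathbb{S}^{d-1}$ emerge with
velocities
\[
v'=v-\beta(u\cdot n)n,\qquad v_*'=v_*+\beta(u\cdot n)n,
\qquad\text{where } u:=v-v_*.
\]
Momentum is conserved, and
\begin{equation}\label{e:energy}
|v'|^2+|v_*'|^2=|v|^2+|v_*|^2-2\beta(1-\beta)(u\cdot n)^2.
\end{equation}
Let $dn$ be the rotation invariant measure with
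$\int|u\cdot n|\,dn=|u|$, and put
\[
\K\phi(v,v_*):=\int_{\mathbb{S}^{d-1}}
\big(\phi(v')+\phi(v_*')-\phi(v)-\phi(v_*)\big)|u\cdot n|\,dn.
\]
The collision operator is the symmetric bilinear operator given by
\[
\int Q(f,h)\phi=\frac12\iint\K\phi(v,v_*)f(v)h(v_*)\,dvdv_*,
\]
and for $\sigma,\mu\geq0$ we consider the equation
\begin{equation}\label{e:boltz}
\partial_tf=Q(f,f)+\sigma\Delta f-\mu\dv(vf).
\end{equation}

Write $\jb{v}:=(1+|v|^2)^{1/2}$, $\|f\|_k:=\int|f|\jb{v}^k$ and
$\A\phi:=\sigma\Delta\phi+\mu v\cdot\nabla\phi$. By a \emph{solution} of
\eqref{e:boltz} we mean a family of probability densities
$(f_t)_{t\geq0}$, continuous in $L^1$ and with $\|f_t\|_3$ locally
bounded, such that
\begin{equation}\label{e:weak}
\int f_t\phi-\int f_0\phi
=\int_0^t\int\big(Q(f_\tau,f_\tau)\phi+f_\tau\A\phi\big)\,dvd\tau
\end{equation}
for all $\phi\in C^2$ with bounded second derivatives. A \emph{steady
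state} is a time independent solution $g$ with mean zero and finite
moments of all orders, in one of the following two cases. To each case
we attach an exponent $\rho$.
\begin{itemize}
\item The \emph{cooling} case: $\sigma=0$, $\mu>0$ and $\rho:=1$.
\item The \emph{heated} case: $\sigma>0$, $\mu=0$ and $\rho:=3/2$.
\end{itemize}
In both cases radial steady states $g$ exist, as do solutions starting
from any probability density bounded by a multiple of such a $g$; see
\cite{MMR}, \cite{MM1} for the first case and \cite{GPV} for the second.
We make no use of uniqueness.

In the cooling case $(1+\mu t)^dg((1+\mu t)v)$ solves the unforced
equation
\begin{equation}\label{e:free}
\partial_tf=Q(f,f),
\end{equation}
and \eqref{e:boltz} is \eqref{e:free} written in self-similar variables.
One may also rescale a solution of \eqref{e:free} by its own
temperature, as in \cite{MS}. For this purpose we write $\widehat f$ for
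the dilate $\theta^df(\theta\,\cdot)$ which has the same energy as $g$.

Our results are governed by the function
\begin{equation}\label{e:Lambda}
\Lambda(r):=\frac{d-1}{2}\int_0^1
\Big((\beta^2x)^{r/2}+\big(1-\beta(2-\beta)x\big)^{r/2}\Big)
(1-x)^{(d-3)/2}\,dx.
\end{equation}
Setting $x=(v\cdot n)^2$ shows that $\Lambda(r)$ is the mean of
$|v_*'|^r+|v'|^r$ when a sphere of unit speed strikes a sphere at rest.
It is continuous and strictly decreasing. We have $\Lambda(2)<1$ by
\eqref{e:energy}. We also have $\Lambda(1)>1$, because $v'+v_*'=v$ and
the vectors $v',v_*'$ are not parallel for almost every $n$. Hence there
is a unique $s=s(d,e)$ with
\[
\Lambda(s)=1,\qquad 1<s<2.
\]

\begin{theorem}\label{t:main}
Let $g$ be a steady state and suppose that $\rho<s$. For any $k\geq0$
and $0<\delta<1$ there is a probability density $f_0=(1+\psi)g$, with
$\psi\in C_c^\infty(\R^d)$ and with the same momentum and energy as $g$,
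such that
\[
\|f_0-g\|_k<\delta,\qquad 0<H(f_0|g)<\delta,
\]
and the following hold.
\begin{enumerate}
\item Every solution of \eqref{e:boltz} starting from $f_0$ satisfies
\[
H(f_t|g)>\delta^{-1}H(f_0|g)\quad\text{for some } 0<t<\delta.
\]
\item Every solution of \eqref{e:free} starting from $f_0$ satisfies
\[
H(\widehat{f_t}|g)>\delta^{-1}H(\widehat{f_0}|g)
\quad\text{for some } 0<t<\delta.
\]
\end{enumerate}
If $g$ is radial then so is $f_0$.
\end{theorem}

The hypothesis $\rho<s$ always holds in the cooling case. In the heated
case it is a lower bound on $e$.

\begin{corollary}\label{c:main}
In the cooling case, for every $d\geq2$ and $0<e<1$, the relative
entropy fails to be nonincreasing under either choice of rescaling. In
the heated case it fails to be nonincreasing for $e_d<e<1$, where
\[
e_d:=\inf\{e\in(0,1):\Lambda(3/2)>1\}.
\]
We have $e_d<1$ for all $d\geq 2$, and $e_2<4/5$ and $e_3<3/5$.
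\end{corollary}

Theorem \ref{t:main} and Corollary \ref{c:main} are proved in Section
\ref{s:proofs}. We do not decide whether \eqref{e:H} is monotone in the
heated case when $e\leq e_d$.

\begin{remark}
The following heuristic lies behind the condition $\rho<s$. The function
$-\log g$ is expected to grow like $|v|^\rho$; see \cite{vNE}, and
\cite{BGP}, \cite{GPV}, \cite{MM1} for rigorous versions. A small mass
$\varepsilon$ of particles of large speed $V$ therefore contributes
about $\varepsilon V^\rho$ to \eqref{e:H}. Each such particle soon hits
a slow one, leaving two fast particles, and this multiplies the
contribution by about $\Lambda(\rho)$. For elastic spheres $\rho=s=2$
and nothing is gained.
\end{remark}

This cascade of fast particles was studied by Ben-Naim and Machta
\cite{BM}, whose stationary power law has exponent $d+1+s$. The idea of
feeding a gas from very large velocities also appears in Wennberg's
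example of nonuniqueness for the elastic equation \cite{Wennberg}, and
reversed Povzner inequalities of the kind we need were used by Mischler
and Wennberg \cite{MW}. Our main estimate, Proposition \ref{p:cascade}
below, is a lower bound for the mass produced by the cascade in the full
nonlinear equation.

\subsection{Instability of steady states}

If the energy of the initial datum is not prescribed then the cascade
can reach a fixed proportion of the gas.

\begin{theorem}\label{t:unstable}
Let $g$ be a steady state and let $0\leq k<s$. There is $c>0$ with the
following property. For any $0<\delta<1$ there is a probability density
$f_0=(1+\psi)g$ of mean zero, with $\psi\in C_c^\infty(\R^d)$ and
$\|f_0-g\|_k<\delta$, such that every solution of \eqref{e:boltz}
starting from $f_0$ satisfies
\[
\int_{|v|>1/\delta}f_t\geq c
\]
for some $t<\delta$. If $\rho<s$ then we may further arrange that
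\[
H(f_0|g)<\delta\qquad\text{and}\qquad H(f_t|g)>1/\delta.
\]
\end{theorem}

Thus, when $\rho<s$, the stability that an $H$-theorem would provide
fails as well. The exponent $s$ is the exact threshold for this
behaviour.

\begin{theorem}\label{t:stable}
Let $g$ be a steady state and let $s<k\leq2$. There is $C<\infty$ such
that every solution of \eqref{e:boltz} satisfies
\[
\|f_t-g\|_k\leq\exp(Ct)\|f_0-g\|_k
\]
for as long as the right hand side is less than $1/C$.
\end{theorem}

To illustrate this, consider the heated case with $e<e_d$, where $s<3/2$
by the proof of Corollary \ref{c:main}. Suppose that
$\int g\exp(a|v|^{3/2})<\infty$ for some $a>0$ (see \cite{BGP}). If
$H(f_0|g)\to0$ then $\|f_0-g\|_0\to0$ by Pinsker's inequality, while
$\|f_0\|_{3/2}$ stays bounded by the Gibbs variational principle. Hence
$\|f_0-g\|_k\to0$ for $s<k<3/2$, and $f_t\to g$ in $L^1$ uniformly on
bounded time intervals. For $e>e_d$ this conclusion is false by Theorem
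\ref{t:unstable}.

\subsection{Further results}

One might hope to repair the conjecture by replacing \eqref{e:H} with a
R\'enyi divergence
\[
H_\lambda(f|g):=\frac{1}{\lambda-1}\log\int f^\lambda g^{1-\lambda}.
\]
This fails for every restitution coefficient.

\begin{theorem}\label{t:renyi}
Let $g$ be a radial steady state and let
$\lambda\in(0,\infty)\setminus\{1\}$. There is a radial probability
density $f_0$, bounded by a multiple of $g$, such that every solution of
\eqref{e:boltz} starting from $f_0$ satisfies
$H_\lambda(f_t|g)>H_\lambda(f_0|g)$ for some $t>0$.
\end{theorem}

\section{Proof of Theorem \ref{t:main}, Corollary \ref{c:main} and
Theorems \ref{t:unstable}--\ref{t:renyi}}\label{s:proofs}

We begin with the effect of a collision in which one sphere is much
faster than the other.

\begin{lemma}\label{l:kernel}
Let $r>0$ and let $\phi$ be a Borel function with $|\phi|\leq\jb{v}^r$.
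Then
\begin{equation}\label{e:Kbound}
|\K\phi(v,v_*)|\leq C_r\big(\jb{v}^{r+1}+\jb{v_*}^{r+1}\big).
\end{equation}
If in addition $\phi(v)/|v|^r\to1$ as $|v|\to\infty$, then
\begin{equation}\label{e:Klimit}
\lim_{|v|\to\infty}\frac{\K\phi(v,v_*)}{|v|^{r+1}}=\Lambda(r)-1
\end{equation}
uniformly for $v_*$ in bounded sets.
\end{lemma}

\begin{proof}
By \eqref{e:energy}, neither $|v'|$ nor $|v_*'|$ exceeds $|v|+|v_*|$,
and \eqref{e:Kbound} follows. For $\phi=|\cdot|^r$ the function $\K\phi$
is continuous and homogeneous of degree $r+1$, and it equals
$\Lambda(r)-1$ when $|v|=1$ and $v_*=0$. This gives \eqref{e:Klimit} in
that case. In general, for each $\eta>0$ we have
$|\phi(v)-|v|^r|\leq\eta|v|^r+C_\eta$, so the difference contributes at
most $C\eta+o(1)$ to the quotient in \eqref{e:Klimit}.
\end{proof}

The next estimate is the main step. It holds for all $\sigma,\mu\geq0$,
so in particular it applies to \eqref{e:free}.

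\begin{proposition}\label{p:cascade}
Let $1<r<s$. There is $c_0=c_0(d,e,r)>0$ such that, for every solution
of \eqref{e:boltz} and every $R>0$,
\[
\max_{0\leq t\leq1/R}\int_{|v|>R}f_t\;\geq\;
c_0\min\Big\{1,\;R^{-r}\int_{|v|>2R}|v|^rf_0\Big\}.
\]
\end{proposition}

\begin{proof}
Fix a smooth probability density $\omega$ supported in $[1,3/2]$ and let
\[
\chi(v):=\int(|v|-y)_+^r\,\omega(y)\,dy.
\]
This function is smooth, convex and radially nondecreasing, with bounded
second derivatives. It vanishes for $|v|\leq1$, it satisfies
$0\leq\chi\leq|v|^r$ everywhere and $\chi\geq(|v|/4)^r$ for $|v|\geq2$,
and $\chi(v)/|v|^r\to1$ as $|v|\to\infty$.

Let $\iota$ be the indicator function of $\{|v|>1\}$, let
$w:=|v|^{r+1}\iota$, and let $a:=(\Lambda(r)-1)/2$, which is positive
because $r<s$. We claim that for some $C_1=C_1(d,e,r)>0$,
\begin{equation}\label{e:povzner}
\K\chi(v,v_*)\geq a(w+w_*)-C_1(\iota+\iota_*)-C_1(w\iota_*+w_*\iota),
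\end{equation}
where a star denotes evaluation at $v_*$. If $|v|,|v_*|\leq1$ then the
left hand side is nonnegative and the right hand side is zero. If
$|v|>1\geq|v_*|$ then \eqref{e:povzner} reads
$\K\chi\geq a|v|^{r+1}-C_1$, which follows from \eqref{e:Klimit} for
large $|v|$ and from \eqref{e:Kbound} otherwise. The case
$|v_*|>1\geq|v|$ is symmetric, and the case $|v|,|v_*|>1$ follows from
\eqref{e:Kbound}.

Now define
\[
p(t):=\int_{|v|>R}f_t,\qquad
M(t):=\int\chi(v/R)f_t,\qquad
W(t):=\int w(v/R)f_t,
\]
and let $P$ be the maximum of $p$ on $[0,1/R]$. We may suppose that
$0<P\leq a/(2C_1)$, as otherwise there is nothing to prove. The function
$\phi:=\chi(\cdot/R)$ satisfies $\A\phi\geq0$ and
$\K\phi(v,v_*)=R\,\K\chi(v/R,v_*/R)$. By \eqref{e:weak} and
\eqref{e:povzner}, $M$ is absolutely continuous and
\[
M'\geq R\big((a-C_1p)W-C_1p\big)\geq R\big(\tfrac a2W-C_1P\big)
\]
almost everywhere on $[0,1/R]$. H\"older's inequality gives
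$M\leq W^{r/(r+1)}P^{1/(r+1)}$, and so $y:=M/P$ satisfies
\[
y'\geq R\big(\tfrac a2y^{1+1/r}-C_1\big).
\]

Choose $Y=Y(d,e,r)$ with $\tfrac a4Y^{1+1/r}\geq C_1$ and
$\tfrac a4Y^{1/r}>r$. If $y(0)>Y$ then $y$ stays above $Y$ and
$y'\geq\tfrac a4Ry^{1+1/r}$ on $[0,1/R]$. Integrating, we find that
\[
y(1/R)^{-1/r}\leq Y^{-1/r}-\frac{a}{4r}<0,
\]
which is absurd. Therefore
\[
P\geq\frac{M(0)}{Y}\geq\frac{1}{4^rY}R^{-r}\int_{|v|>2R}|v|^rf_0.
\qedhere
\]
\end{proof}

We also need to know that steady states do not decay too quickly. More
precise statements may be found in \cite{BGP}, \cite{GPV} and
\cite{MM1}. The following weak form suffices, and we include its proof.

\begin{lemma}\label{l:tail}
If $g$ is a steady state then $\int g\exp(A\jb{v}^\rho)=\infty$ for some
$A>0$.
\end{lemma}

\begin{proof}
If $\phi\geq0$ then $\K\phi\geq-|u|(\phi+\phi_*)$. Hence \eqref{e:weak}
gives
\begin{equation}\label{e:loss}
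\int g\,\A\phi\leq C\int g\jb{v}\phi
\end{equation}
for nonnegative $\phi\in C_c^2$, with $C$ depending only on $g$. Suppose
that the integral in the statement is finite for all $A$. By truncation
and dominated convergence, \eqref{e:loss} then holds for
$\phi=\exp(A\jb{v}^\rho)$. In the cooling case
$v\cdot\nabla\phi=A|v|^2\jb{v}^{-1}\phi$. In the heated case the
convexity of $\jb{v}^{3/2}$ gives
$\Delta\phi\geq\tfrac94A^2|v|^2\jb{v}^{-1}\phi$. So in either case, for
$A\geq1$,
\begin{align*}
C\int g\jb{v}\phi
&\geq(\sigma+\mu)A\int g\,(1-\jb{v}^{-2})\jb{v}\phi\\
&\geq(\sigma+\mu)A\int g\,(1-\jb{v}^{-2})\int g\jb{v}\phi.
\end{align*}
The second step is Chebyshev's inequality for two increasing functions
of $|v|$. For large $A$ this is a contradiction.
\end{proof}

For the rest of the article we fix a steady state $g$ and write
\[
G(R):=\int_{|v|>R}g,\qquad T(R):=-\log G(R).
\]
By Lemma \ref{l:tail}, $T$ is finite. It is nondecreasing and tends to
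infinity.

\subsection{Proof of Theorem \ref{t:main}}

We first record two bounds for the relative entropy. Let
$\Psi(x):=x\log x-x+1$, so that $H(f|g)=\int g\,\Psi(f/g)$. Suppose that
a probability density $f$ gives mass at least $p$ to $\{|v|>R\}$, where
$p\geq G(R)$. Since $\Psi$ is nonnegative, convex, and increasing on
$[1,\infty)$, Jensen's inequality on this set gives
\begin{equation}\label{e:lower}
H(f|g)\geq G(R)\Psi\big(p/G(R)\big)\geq p\big(T(R)+\log p-1\big).
\end{equation}

Next we describe the initial data. Fix a nonnegative radial
$\zeta\in C_c^\infty$ with $\int\zeta g>0$. The functions
$1,v_1,\ldots,v_d,|v|^2$ have an invertible Gram matrix in
$L^2(\zeta g)$. So for each $z\in\R^{d+2}$ there is a unique polynomial
$q$ in their span such that $\xi:=\zeta q$ satisfies
\begin{equation}\label{e:correct}
\int(1,v,|v|^2)\,\xi g=z,\qquad\text{and then}\qquad
\|\xi\|_\infty\leq C|z|.
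\end{equation}
Our data will have the form
\begin{equation}\label{e:data}
f_0=(1+\xi)g+\varepsilon b,\qquad b:=\frac{\eta g}{m},
\qquad m:=\int\eta g>0.
\end{equation}
Here $0<\varepsilon<1$, $\|\xi\|_\infty<1$, and $\eta\in C_c^\infty$ is
a radial function with values in $[0,1]$ whose support is disjoint from
that of $\zeta$. We have $\Psi(1+x)\leq x^2$ for $x\geq-1$ and
$\Psi(1+x)\leq x\log(1+x)$ for $x\geq0$. Hence, when $f_0$ has mass one,
\begin{equation}\label{e:upper}
H(f_0|g)\leq\|\xi\|_\infty^2+\varepsilon\log(1+1/m).
\end{equation}

We now choose the parameters. We may assume that $k\geq2$. Fix exponents
$\rho<\alpha<r<s$, let $c_0$ be as in Proposition \ref{p:cascade}, and
fix $L\geq2$ so large that
\begin{equation}\label{e:L}
c_0L^r\geq3\qquad\text{and}\qquad c_0L^{r-\alpha}>4/\delta.
\end{equation}
There are arbitrarily large $R$ such that
\begin{equation}\label{e:doubling}
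T(LR)\leq L^\alpha T(R).
\end{equation}
Indeed, otherwise iteration would give $T(R)\geq cR^\alpha$ for some
$c>0$ and all large $R$, which contradicts Lemma \ref{l:tail} because
$\alpha>\rho$. From now on $R$ is a sufficiently large number satisfying
\eqref{e:doubling}, and constants may depend on everything except $R$.

Let $\varepsilon:=G(R)^{1/2}$, and choose $\eta$ supported in
$\{|v|>LR\}$ with $m\geq G(LR)/2$. By \eqref{e:doubling},
\begin{equation}\label{e:m}
1/m\leq2\exp(L^\alpha T(R))=2\varepsilon^{-2L^\alpha}.
\end{equation}
All moments of $g$ are finite, so H\"older's inequality with
$N:=8L^\alpha$ gives
\[
\|b\|_k\leq\|b\|_{kN}^{1/N}\leq\big(\|g\|_{kN}/m\big)^{1/N}
\leq C\varepsilon^{-1/4}.
\]
Define $\xi$ by \eqref{e:correct} with
$z:=-\varepsilon\int(1,v,|v|^2)\,b$. Then
$\|\xi\|_\infty\leq C\varepsilon^{3/4}$, and the function $f_0$ in
\eqref{e:data} is a probability density with the same momentum and
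energy as $g$. If $g$ is radial then so is $f_0$, by the uniqueness of
$q$. Moreover $\|f_0-g\|_k\leq C\varepsilon^{3/4}$, and by
\eqref{e:upper} and \eqref{e:m},
\begin{equation}\label{e:H0}
0<H(f_0|g)\leq C\varepsilon^{3/2}+\varepsilon\big(L^\alpha T(R)+\log3\big)
\leq2\varepsilon L^\alpha T(R).
\end{equation}
Since $\varepsilon=\exp(-T(R)/2)$, both $\|f_0-g\|_k$ and $H(f_0|g)$ are
less than $\delta$ for large $R$.

Let $f_t$ be a solution of \eqref{e:boltz} or \eqref{e:free} starting
from $f_0$. We have $R^{-r}\int_{|v|>2R}|v|^rf_0\geq\varepsilon L^r$,
and $\varepsilon L^r\leq1$ for large $R$. By Proposition
\ref{p:cascade} there is $t\leq1/R<\delta$ such that
\begin{equation}\label{e:mass}
\int_{|v|>R}f_t\geq p:=c_0\varepsilon L^r.
\end{equation}
By \eqref{e:L} we have $p\geq3\varepsilon\geq G(R)$, and so
$\log p-1\geq-T(R)/2$. Now \eqref{e:lower}, \eqref{e:H0} and \eqref{e:L}
give
\[
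H(f_t|g)\geq\tfrac12c_0\varepsilon L^rT(R)
\geq\tfrac14c_0L^{r-\alpha}H(f_0|g)>\delta^{-1}H(f_0|g).
\]
In particular $t>0$, and part (1) is proved.

For part (2), note that $\widehat{f_0}=f_0$ and that the energy of a
solution of \eqref{e:free} is nonincreasing, by \eqref{e:energy}. Hence
$\widehat{f_t}=\theta^df_t(\theta\,\cdot)$ with $\theta\leq1$, and
\eqref{e:mass} remains true with $\widehat{f_t}$ in place of $f_t$. The
same application of \eqref{e:lower} finishes the proof. \qed

\subsection{Proof of Corollary \ref{c:main}}

In the cooling case $\rho=1<s$, and Theorem \ref{t:main} applies. In the
heated case it applies precisely when $\Lambda(3/2)>1$.

Since $v'$ and $v_*'$ are affine in $\beta$, the quantity $\Lambda(3/2)$
is a strictly convex function of $\beta\in[0,1]$. It equals $1$ at
$\beta=0$. It exceeds $1$ at $\beta=1$, because $x^{3/4}+(1-x)^{3/4}>1$
for $0<x<1$. Therefore $e_d<1$, and we have $s>3/2$ for $e>e_d$ and
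$s<3/2$ for $e<e_d$.

For $d=3$, \eqref{e:Lambda} gives
\[
\Lambda(3/2)=\frac47\Big(\beta^{3/2}
+\frac{1-(1-\beta)^{7/2}}{\beta(2-\beta)}\Big),
\]
and at $\beta=4/5$ this exceeds $\tfrac47(0.715+1.037)>1$. For $d=2$ we
use $1-\beta(2-\beta)x\geq1-x$ to obtain
\[
\Lambda(3/2)\geq\frac{\Gamma(7/4)\Gamma(1/2)}{2\Gamma(9/4)}\beta^{3/2}
+\frac25,
\]
and at $\beta=9/10$ this exceeds $0.718\times0.853+0.4>1$. Hence
$e_3<3/5$ and $e_2<4/5$. \qed

\subsection{Proof of Theorem \ref{t:unstable}}

Choose exponents $\max\{k,1\}<\kappa<r<s$ and $\alpha>\rho$. If
$\rho<s$ we choose them so that also $\alpha<\kappa$. There are
arbitrarily large $V$ with
\[
\int_{V<|v|<2V}g\geq\exp(-V^\alpha),
\]
since otherwise summing over dyadic annuli would contradict Lemma
\ref{l:tail}. For such $V$ we take $f_0$ as in \eqref{e:data}, with
$\varepsilon:=V^{-\kappa}$ and with $\eta$ supported in this annulus and
satisfying $m\geq\tfrac12\exp(-V^\alpha)$. We define $\xi$ by
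\eqref{e:correct} with $z:=-\varepsilon\int(1,v,0)\,b$, so that
$\|\xi\|_\infty\leq CV^{1-\kappa}$. For large $V$ the function $f_0$ is
a probability density of mean zero, radial if $g$ is radial, and
\[
\|f_0-g\|_k\leq C(V^{1-\kappa}+V^{k-\kappa}).
\]
By \eqref{e:upper},
\[
H(f_0|g)\leq CV^{2-2\kappa}+V^{-\kappa}(V^\alpha+\log3).
\]
The first bound tends to zero as $V\to\infty$, and so does the second if
$\rho<s$.

Let $c:=c_0(d,e,r)$, and fix $R>1/\delta$ so large that
$c(T(R)+\log c-1)>1/\delta$. For large $V$ we have
$R^{-r}\int_{|v|>2R}|v|^rf_0\geq R^{-r}V^{r-\kappa}\geq1$. By
Proposition \ref{p:cascade}, $\int_{|v|>R}f_t\geq c$ for some
$t\leq1/R<\delta$, and then $H(f_t|g)>1/\delta$ by \eqref{e:lower}. \qed

\subsection{Proof of Theorem \ref{t:stable}}

We use the standard weighted $L^1$ estimate for the difference of two
solutions (see \cite{MW}), retaining the negative term that appears when
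$k>s$. The difference $h:=f-g$ satisfies
\[
\partial_th=F+\sigma\Delta h-\mu\dv(vh),\qquad F:=2Q(h,g)+Q(h,h).
\]
For each $n$ the linear map $(v,v_*)\mapsto(v',v_*')$ is invertible, so
$F$ is a function, and $\|F\|_2$ is locally bounded in time by
\eqref{e:Kbound}. Let $\phi:=\jb{v}^k$ and $\varphi:=\phi\sgn h$. Kato's
inequality, obtained by mollifying in $v$ and approximating the absolute
value by smooth convex functions, gives
\[
\frac{d}{dt}\|h\|_k\leq\int F\varphi+\int|h|\A\phi
\leq\int F\varphi+C\|h\|_k
\]
in the integrated sense.

Since $h\varphi=|h|\phi$ and $|\varphi|\leq\phi$, we have
\[
2\int Q(h,g)\varphi\leq
\int|h(v)|\Big(\int\big(\K\phi(v,v_*)+2|u|\phi(v_*)\big)g(v_*)\,dv_*\Big)dv.
\]
By Lemma \ref{l:kernel} and dominated convergence, the inner integral is
asymptotic to $(\Lambda(k)-1)|v|^{k+1}$ as $|v|\to\infty$. As
$\Lambda(k)<1$, it is at most $C-a\jb{v}^{k+1}$ for some $a>0$. Also
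$\int Q(h,h)\varphi\leq C\|h\|_0\|h\|_{k+1}$ by \eqref{e:Kbound}. Hence
\[
\frac{d}{dt}\|h\|_k\leq\big(C\|h\|_0-a\big)\|h\|_{k+1}+C\|h\|_k.
\]
Gronwall's lemma gives $\|h_t\|_k\leq\exp(Ct)\|h_0\|_k$ up to the first
time at which $\|h_t\|_0=a/C$. Since $\|h_t\|_0$ is continuous and at
most $\|h_t\|_k$, the theorem follows on enlarging $C$. \qed

\subsection{Proof of Theorem \ref{t:renyi}}

Suppose first that $\lambda<1$, and take the data constructed in the
proof of Theorem \ref{t:unstable} with $k=0$. Then
$\int f_0^\lambda g^{1-\lambda}\geq\int\min\{f_0,g\}\geq1-\delta$. At
the time $t$ given by that theorem, H\"older's inequality inside and
outside the ball of radius $1/\delta$ gives
\[
\int f_t^\lambda g^{1-\lambda}\leq(1-c)^\lambda+G(1/\delta)^{1-\lambda}.
\]
For small $\delta$ this is less than $1-\delta$, as required.

Now let $\lambda>1$ and put $\theta:=21/20$. Since $G$ is positive and
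decays faster than any power, there is a sequence $V\to\infty$ along
which $G(\theta V)/G(V)\to0$. Let $f_0^V$ be the normalised restriction
of $g$ to $\{V<|v|<\theta V\}$, so that
$H_\lambda(f_0^V|g)=T(V)+o(1)$. Let $f_t^V$ be any solution starting
from $f_0^V$, and put
\[
p_V:=\max_{0\leq t\leq1/V}\int_{|v|>\theta V}f_t^V.
\]
At a time when the maximum is attained, Jensen's inequality gives
\[
H_\lambda(f_t^V|g)\geq T(\theta V)+\tfrac{\lambda}{\lambda-1}\log p_V.
\]
As $T(\theta V)-T(V)\to\infty$, it is enough to show that
$\liminf p_V>0$ for every choice of the solutions.

Suppose instead that $p_V\to0$ along a subsequence. For $0\leq\tau\leq1$
let $F_\tau^V$ be the image of $f^V_{\tau/V}(v)\,dv$ under
$v\mapsto v/V$. These measures have uniformly bounded second moments, by
\eqref{e:energy} and \eqref{e:weak}. If $\phi$ is smooth with compactly
supported gradient then $\K\phi$ is continuous, $|\K\phi|\leq C|u|$, and
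\[
\frac{d}{d\tau}\int\phi\,dF_\tau^V
=\frac12\iint\K\phi\,dF_\tau^VdF_\tau^V+O(1/V).
\]
By tightness and the Arzel\`a--Ascoli theorem, a further subsequence
converges weakly, for every $\tau$, to a weakly continuous family
$F_\tau$. The moment bound allows us to pass to the limit, so $F_\tau$
satisfies the same identity without the error term.

Choose $\phi$ with values in $[0,1]$, equal to $0$ for $|v|\leq\theta$
and to $1$ for $|v|\geq\theta^2$. Since $p_V\to0$, we have
$\int\phi\,dF_\tau=0$ for all $\tau$, and therefore
\begin{equation}\label{e:zero}
\iint\K\phi\,dF_0dF_0=0.
\end{equation}
The measure $F_0$ is rotation invariant and supported in
$\{1\leq|v|\leq\theta\}$. Thus $\K\phi\geq0$ on the support of
$F_0\otimes F_0$, and this support contains a pair with $v\perp v_*$.
For such a pair and $n$ parallel to $v_*$ we have $u\cdot n\neq0$ and
$v'=v+\beta v_*$, so that $|v'|\geq\sqrt5/2>\theta^2$. By continuity in
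$n$ it follows that $\K\phi(v,v_*)>0$, which contradicts \eqref{e:zero}.
\qed

\end{document}
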